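\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[Determinacy beyond the Carleman condition]{Determinacy beyond the Carleman condition: a complete criterion for non-oscillating recurrence coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find a necessary and sufficient condition for the essential self-adjointness of a Jacobi operator, that is, for the determinacy of the Hamburger moment problem. It applies to all recurrence coefficients $a_n,b_n$ that do not oscillate, in particular to arbitrary expressions in powers, exponentials and logarithms of $n$. When the Carleman condition fails, the answer is decided by an explicit series. There is no restriction on the growth of the coefficients, or on how fast $|b_n|(4a_{n-1}a_n)^{-1/2}$ may approach the critical value $1$. The sufficiency part holds, in terms of monotone envelopes, for every Jacobi matrix. The criterion extends to arbitrary periodic modulations. We also obtain a Liouville--Green formula for the orthogonal polynomials that is common to the non-critical, critical and doubly critical cases.
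\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Given $a_n>0$ and $b_n\in\mathbb R$, consider the Jacobi equation
\begin{equation}\label{Jac}
a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1}=zu_n .
\end{equation}
Its solution with $u_{-1}=0$, $u_0=1$ is the sequence of orthonormal polynomials $P_n(z)$. A basic problem is to tell from the coefficients whether these polynomials have one orthogonality measure or many. Equivalently, one asks whether the minimal Jacobi operator $J_0$ is essentially self-adjoint. By Carleman's theorem \cite{Car}, it is so if $\sum a_n^{-1}=\infty$. In the remaining case
\begin{equation}\label{nc}
\sum_{n=0}^\infty a_n^{-1}<\infty
\end{equation}
the answer depends on $b_n$. Sufficient conditions in one direction or the other were found by Wouk \cite{Wouk}, Berezanskii \cite{Ber}, Hinton and Lewis \cite{HL}, Chihara \cite{Chi} and many others.

Our starting point is Yafaev's paper \cite{Y1}. It gives the asymptotics of $P_n(z)$ under assumption \eqref{nc} when $\beta_n=-b_n(4a_{n-1}a_n)^{-1/2}$ has bounded variation and a limit $\beta_\infty\ne\pm1$, and $a_n$ is sufficiently regular. It then derives the deficiency indices of $J_0$.

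The critical case $|\beta_\infty|=1$ is more delicate; its study, together with its periodic analogue, was proposed by Janas and Naboko \cite{JN}. Coefficients with expansions in powers of $n$ were treated by Pruckner \cite{Pr} and Yafaev \cite{Y2,Y3}. The most general criterion known to us is due to \'Swiderski and Trojan \cite{ST}. It concerns ``tempered'' coefficients and requires a certain limiting discriminant not to vanish identically. Roughly speaking, this means that $\big||\beta_n|-1\big|$ is much larger than $n^{-2}$. Each of these results fixes a scale of comparison and leaves open what happens on the finer scales.

Here we settle the problem on all scales at once.

\subsection{Main results}

We call a family of real sequences \emph{non-oscillating} if every real polynomial in finitely many of its members and their shifts has a sign ($+$, $-$ or $0$) independent of $n$ for large $n$. This is the notion of a discrete Hardy field, due to Boshernitzan \cite{Bo}. By Hardy's theorem \cite{Ha}, the pair $(a_n,b_n)$ is non-oscillating if both sequences are built from $n$ and real constants by real algebraic operations, $\exp$ and $\log$. Partial sums and products of positive terms, for example factorials, are also allowed (Lemma~\ref{clos}).

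Put
\begin{equation}\label{dn}
L=\sum_{m=0}^\infty a_m^{-1/2},\qquad
d_n=\begin{cases}\sum_{m\le n}a_m^{-1/2}&\text{if }L=\infty,\\[2pt] \sum_{m\ge n}a_m^{-1/2}&\text{if }L<\infty,\end{cases}
\qquad h_n=a_n^{-1/4}d_n^{1/2},
\end{equation}
and introduce the effective potential
\begin{equation}\label{qabs}
q_n=|b_n|-\frac{a_{n-1}h_{n-1}+a_nh_{n+1}}{h_n}.
\end{equation}
We write $x^\pm=\max\{\pm x,0\}$ for real $x$. Our main result, Theorem~\ref{main}, is the following criterion for non-oscillating coefficients satisfying \eqref{nc}.

\smallskip
\emph{If $L=\infty$, the moment problem is indeterminate if and only if}
\begin{equation}\label{I}
q_n<0\ \text{ for large } n\qquad\text{and}\qquad \sum^\infty \frac1{\sqrt{a_n|q_n|}}<\infty .
\end{equation}

\emph{If $L<\infty$, it is indeterminate if and only if}
\begin{equation}\label{II}
\sum^\infty h_n^2\,(\rho_0\rho_1\cdots\rho_{n-1})^2<\infty,
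\end{equation}
\emph{where $\rho_n\ge1$ is the root of the equation}
\begin{equation}\label{rho}
\rho_n+\rho_n^{-1}=2+\frac{q^+_{n+1}h_{n+1}}{a_nh_n}.
\end{equation}

\smallskip
Together with Carleman's theorem, this decides determinacy for every non-oscillating pair $(a_n,b_n)$. One may think of $L$ as the length of the half-line in the metric defined by $a_n$. The series \eqref{I} is then the time that a classical particle needs to reach infinity.

Half of the criterion needs no regularity. Theorem~\ref{test} gives two tests of essential self-adjointness valid for arbitrary coefficients, and Theorem~\ref{main} shows that for non-oscillating coefficients these tests miss nothing. The criterion is stable under suitably summable irregular perturbations (Proposition~\ref{pert}). It also extends to coefficients that are non-oscillating only along the residue classes modulo some $N$ (Theorem~\ref{per}). This includes all degenerate cases.

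The asymptotics of $P_n(z)$ for complex $z$ is described in Theorem~\ref{LG} and Corollary~\ref{Pn}. A single series there shows when the phases may be taken independent of $z$, which is the phenomenon found in \cite{Y1}.

\subsection{Scheme of the approach}

A. The substitution $u_n=(-1)^nh_nv_n$ turns \eqref{Jac} into a discrete form of the equation $d^2v/dt^2=Q(t)v$, with time steps $\tau_n=(a_nh_nh_{n+1})^{-1}$.

B. The Liouville--Green approximation may fail if $Q\to0$. No fixed number of logarithmic corrections removes this difficulty. We avoid it by adapting the time to the space $\ell^2$, rather than to the equation. Suppose that $L<\infty$. With the Ansatz \eqref{dn}, the border between the two cases always lies at $Q=1$, even if $a_n$ grows so fast that $\tau_n\to\infty$. Crude estimates therefore suffice near $Q=0$. If $L=\infty$, only the case $Q\to-\infty$ requires an asymptotic formula. In the continuous setting, \eqref{dn} would be the Liouville transformation followed by Langer's.

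C. For $Q$ separated from zero and bounded steps, we construct Jost solutions by two successive diagonalizations, in the manner of Harris and Lutz \cite{HaL}. Formulas of this type go back to Kooman \cite{Ko}. We need a version that admits an arbitrary Ansatz.

D. Growing solutions are estimated by a Riccati equation, for arbitrary steps. For $L=\infty$, essential self-adjointness follows from a discrete form of the argument of Sears \cite{Se}; compare \cite{HL}.

\subsection{Jacobi operators}

The operator $J_0$ acts in $\ell^2(\mathbb Z_+)$ by the left-hand side of \eqref{Jac}, with $u_{-1}=0$, on finitely supported sequences. We use the following classical facts \cite{Ak,Si}. The deficiency indices of $J_0$ are $(0,0)$ or $(1,1)$, and the moment problem is indeterminate exactly in the second case. This case occurs if and only if, for one $z\in\mathbb C$ and then for all $z$, every solution of \eqref{Jac} belongs to $\ell^2$. Thus only large $n$ matter.

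The substitution $u_n\mapsto(-1)^nu_n$ changes $(b_n,z)$ into $(-b_n,-z)$. So for non-oscillating coefficients we may, and will, assume that $b_n\ge0$.

We write $x_n'=x_{n+1}-x_n$. The letters $C,c$ denote positive constants, and $x_n\asymp y_n$ means that $cy_n\le x_n\le Cy_n$ for large $n$.

\section{Ansatz}

\subsection{Non-oscillating sequences}

The following closure properties are in the spirit of \cite{Bo}. Sequences need only be defined for large $n$.

\begin{lemma}\label{clos}
A non-oscillating family $\mathcal F$ remains non-oscillating after one adjoins

{\rm(a)} a semialgebraic function of finitely many shifts of its members;

{\rm(b)} a sequence $s_n$ with $s'\in\mathcal F$;

{\rm(c)} a positive sequence $s_n$ with $\{s_{n+1}/s_n\}\in\mathcal F$.
\end{lemma}

\begin{proof}
In case (a), the Tarski--Seidenberg theorem shows that the sign of a polynomial in the enlarged family is determined by the signs of finitely many polynomials in the original one.

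In cases (b) and (c) we may therefore suppose that $\mathcal F$ is closed under shifts and under (a). Every shift of $s$ has the form $xs+y$ with $x,y\in\mathcal F$. So we have to consider $R_n(s_n)$, where $R_n$ is a polynomial with coefficients in $\mathcal F$. For large $n$, its degree, the number of its real roots and its signs between the roots do not depend on $n$. The roots, taken in increasing order, belong to $\mathcal F$. Hence it suffices to check that $s-y$ is eventually of one sign for each $y\in\mathcal F$.

In case (b) we have $(s-y)'\in\mathcal F$, so $s-y$ is eventually monotone. In case (c) we may take $y>0$. The ratio of consecutive terms of $s/y$ belongs to $\mathcal F$, so $s/y$ is eventually monotone.
\end{proof}

Fix a non-oscillating family containing $a_n$ and $b_n$. We call a sequence \emph{regular} if it is obtained from this family by finitely many operations (a), (b), (c). A complex sequence is regular if its real and imaginary parts are. The sequences $n$, $d_n$, $h_n$, $q_n$, $\rho_n$ of Sect.~1.2 are regular.

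\begin{lemma}\label{reg}
Let $x_n$ and $y_n>0$ be regular.

$1^0$ If $x_n$ is real, it is eventually monotone. If $x_n$ is bounded, real or complex, then $x'\in\ell^1$.

$2^0$ If $x\in\ell^1$ and $y\notin\ell^1$, then $x_n=o(y_n)$.

$3^0$ If $y$ is bounded and $y\notin\ell^1$, then $y_{n+1}/y_n=1+O(n^{-1})$.
\end{lemma}

\begin{proof}
Assertion $1^0$ holds because the difference of a real regular sequence is eventually of one sign. In $2^0$, the sequence $|x_n|/y_n$ has a limit in $[0,\infty]$, and this limit can only be zero. In $3^0$, the sequence $n^2y_n$ is unbounded, so it eventually increases. The sequence $y_n/n$ tends to zero, so it eventually decreases.
\end{proof}

\subsection{Multiplicative substitution}

In this subsection $a_n$, $b_n$ and $h_n>0$ are arbitrary. Set
\begin{equation}\label{q}
q_n=b_n-\frac{a_{n-1}h_{n-1}+a_nh_{n+1}}{h_n},\qquad \tau_n=\frac1{a_nh_nh_{n+1}}.
\end{equation}
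For $b_n\ge0$ this agrees with \eqref{qabs}. Put
\begin{equation}\label{W}
W_n=(q_n-z)h_n^2=(b_n-z)h_n^2-\tau_{n-1}^{-1}-\tau_n^{-1}.
\end{equation}
Let $u_n=(-1)^nh_nv_n$ and $p_n=v_n'/\tau_n$. Multiplying \eqref{Jac} by $(-1)^nh_n$, we see that it is equivalent to the system
\begin{equation}\label{sys}
v_{n+1}=v_n+\tau_np_n,\qquad p_{n+1}=p_n+W_{n+1}v_{n+1}.
\end{equation}
For two solutions, the Wronskian $\tau_n^{-1}(v_n\tilde v_{n+1}-v_{n+1}\tilde v_n)$ is constant.

\subsection{Construction}

The next lemma collects what we need to know about the Ansatz \eqref{dn}. Set $\mu_n=a_n^{-1/2}d_n^{-1}\in(0,1]$, so that $h_n^2=\mu_nd_n^2$.

\begin{lemma}\label{ans}
Let $a_n$ be non-oscillating and satisfy \eqref{nc}, and let $h_n$ be given by \eqref{dn}. Then $\mu_{n+1}/\mu_n\to1$ and
\begin{equation}\label{tau}
\tau_n=\mu_n\,\frac{d_n}{d_{n+1}}\Big(\frac{\mu_n}{\mu_{n+1}}\Big)^{1/2},\qquad \sum\tau_n=\infty .
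\end{equation}
If $L=\infty$, then $\tau_n/\mu_n\to1$. If $L<\infty$, then the series
\begin{equation}\label{Sk}
\sum_n h_n^2\prod_{m<n}(1+\kappa\tau_m)^2
\end{equation}
converges for $0\le\kappa<1$ and diverges for $\kappa=1$.
\end{lemma}

\begin{proof}
The formula for $\tau_n$ follows from the definitions. By the Abel--Dini theorem, $\sum\mu_n=\infty$ in both cases of \eqref{dn}. Lemma~\ref{reg} now gives $\mu_{n+1}/\mu_n\to1$ and $\mu'\in\ell^1$. If $L=\infty$, then $d_{n+1}/d_n\to1$ because $a_n\to\infty$. If $L<\infty$, then $d_{n+1}=(1-\mu_n)d_n$. In both cases $\sum\tau_n=\infty$.

For $L<\infty$, the $n$-th term of \eqref{Sk} equals
\[
d_0^2\,\mu_n\prod_{m<n}\Big(1-\mu_m+\kappa\mu_m(\mu_m/\mu_{m+1})^{1/2}\Big)^2 .
\]
If $\kappa=1$, the factors are positive and equal to $1+O(|\mu_m'|)$. So the terms are comparable to $\mu_n$, and the series diverges. If $\kappa<1$, the factors are at most $1-\varepsilon\mu_m$ for some $\varepsilon\in(0,1)$ and large $m$. The series then converges, because $\sum\varepsilon\mu_n\prod_{m<n}(1-\varepsilon\mu_m)$ telescopes.
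\end{proof}

\section{Jost solutions}

\subsection{The Liouville--Green formula}

Here $h_n$ need not be given by \eqref{dn}. We suppose that
\begin{equation}\label{gauge}
\begin{gathered}
\text{the family }(a_n,b_n,h_n)\text{ is non-oscillating},\\
a_n\to\infty,\qquad b_n\ge0,\qquad \sup\tau_n<\infty,\qquad \sum\tau_n=\infty .
\end{gathered}
\end{equation}
Put
\begin{equation}\label{gam}
t_n=\frac{\tau_{n-1}+\tau_n}2,\qquad \gamma_n=\gamma_n(z)=1+\frac{t_nW_n}2 .
\end{equation}
By Lemma~\ref{reg}, $\tau_{n+1}/\tau_n\to1$. The product of $h_n^2\tau_n$ and $h_{n+1}^2\tau_n$ equals $a_n^{-2}$, so the limit of the regular sequence $h_n^2\tau_n$ is zero. Hence \eqref{W} yields
\begin{equation}\label{gam1}
\gamma_n(z)=\tfrac12b_nh_n^2t_n+o(1).
\end{equation}
In particular, if $\gamma_n$ is bounded, it has a limit in $[0,\infty)$. Define $\theta_n$ by $\cosh\theta_n=\gamma_n$, $\Re\theta_n\ge0$, $|\Im\theta_n|<\pi$, taking $\Im\theta_n>0$ if $\gamma_n\in(-1,1)$. Square roots are principal.

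\begin{theorem}\label{LG}
Assume \eqref{gauge}. Let $z\in\mathbb C$ be such that $\gamma_n(z)$ is bounded and
\begin{equation}\label{nd}
|\gamma_n(z)-1|\ge ct_n^2\qquad\text{for } n\ge n_0 .
\end{equation}
Then \eqref{Jac} has two linearly independent solutions with asymptotics
\begin{equation}\label{Jost}
f_n^{\pm}=(-1)^nh_n\Big(\frac{t_n}{\sinh\theta_n}\Big)^{1/2}\exp\Big(\pm\sum_{m=n_0}^{n-1}\theta_m\Big)(1+o(1)).
\end{equation}
Solutions with the same asymptotics \eqref{Jost} exist for the equation with arbitrary coefficients $\tilde a_n>0$, $\tilde b_n\in\mathbb C$ such that
\begin{equation}\label{l1}
\sum_n\Big(\frac{|\tilde a_n-a_n|}{a_n}+h_n^2t_n|\tilde b_n-b_n|\Big)|\gamma_n-1|^{-1/2}<\infty .
\end{equation}
\end{theorem}

We use the discrete Levinson theorem \cite{BL} in the following form. Let $\Lambda_n=\operatorname{diag}(e^{\theta_n},e^{-\theta_n})$, where $\theta_n$ is bounded and $\Re\theta_n\ge0$, and let $\sum\|R_n\|<\infty$. Then, for large $n$, the system $Y_{n+1}=(I+R_n)\Lambda_nY_n$ has solutions
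\begin{equation}\label{Lev}
Y_n^\pm=\exp\Big(\pm\sum_{m=n_0}^{n-1}\theta_m\Big)(\mathbf e_\pm+o(1)),
\end{equation}
where $\mathbf e_+,\mathbf e_-$ is the standard basis of $\mathbb C^2$.

\begin{proof}[Proof of Theorem~\ref{LG}]
\emph{Step 1: estimates.} Put
\[
T_n=\tanh\frac{\theta_n}2,\qquad g_n=\Big(\frac{t_n}{2T_n}\Big)^{1/2},\qquad \sigma_n=\frac12\Big(\frac{g_n}{g_{n+1}}-\frac{g_{n+1}}{g_n}\Big).
\]
Since $T_n^2=(\gamma_n-1)/(\gamma_n+1)$, these sequences are regular. The sequence $T_n$ has a finite limit different from $\pm1$, and $|T_n|\asymp|\gamma_n-1|^{1/2}\ge ct_n$. Thus $g_n$ is bounded.

Apply Lemma~\ref{reg}, $3^0$, to $t_n$ and $|T_n|$, and apply $1^0$ to $g_n/|g_n|$. This gives $|T_{n+1}/T_n|\to1$ and $g_{n+1}/g_n\to1$. By $1^0$ and $2^0$, we have $g'\in\ell^1$ and $g_n'=o(t_n)$. Since $|\sigma_n|\le C|g_n'/g_n|$ and $2|T_n|=t_n|g_n|^{-2}$, it follows that
\begin{equation}\label{sig}
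\frac{|\sigma_n|}{|T_n|}\le C\frac{|g_ng_n'|}{t_n}\to0,\qquad
\sum\frac{|\sigma_n|^2}{|T_n|}\le C\sum\frac{|g_n'|^2}{t_n}<\infty .
\end{equation}

Next, let
\[
\varepsilon_n=\tau_n-\tfrac12(t_n+t_{n+1})=-\tfrac14(\tau_n'-\tau_{n-1}').
\]
The regular sequence $\eta_n=\tau_n'/\tau_n$ is $O(n^{-1})$, and $\tau_n'-\tau_{n-1}'=\tau_n\eta_{n-1}'+\tau_{n-1}\eta_{n-1}^2$. Therefore
\begin{equation}\label{eps}
\sum|\varepsilon_n|/t_n<\infty .
\end{equation}

\emph{Step 2: the first diagonalization.} Let
\[
D(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad K(s)=\begin{pmatrix}1&0\\s&1\end{pmatrix},\qquad
E_n=\begin{pmatrix}g_n&g_n\\g_n^{-1}&-g_n^{-1}\end{pmatrix}.
\]
For $X_n=D(-t_n/2)(v_n,p_{n-1})^\top$, the system \eqref{sys} reads $X_{n+1}=D(\varepsilon_n)M_nX_n$, where
\[
M_n=D(t_n/2)K(W_n)D(t_n/2)=\begin{pmatrix}\gamma_n&t_n(\gamma_n+1)/2\\2(\gamma_n-1)/t_n&\gamma_n\end{pmatrix}=E_n\Lambda_nE_n^{-1}.
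\]
A direct calculation shows that
\begin{equation}\label{EE}
E_{n+1}^{-1}E_n=(1+\sigma_n^2)^{1/2}I+\sigma_nS,\qquad \|E_{n+1}^{-1}(D(s)-I)E_n\|\le C|s|/t_n,
\end{equation}
where $S=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. By \eqref{sig} and \eqref{eps}, the vectors $Z_n=E_n^{-1}X_n$ satisfy
\begin{equation}\label{Z}
Z_{n+1}=(I+\sigma_nS+R_n)\Lambda_nZ_n,\qquad \sum\|R_n\|<\infty .
\end{equation}

\emph{Step 3: the second diagonalization.} Put
\[
G_n=\sigma_n\begin{pmatrix}0&(1-e^{2\theta_n})^{-1}\\(1-e^{-2\theta_n})^{-1}&0\end{pmatrix},
\]
so that $\Lambda_nG_n\Lambda_n^{-1}=G_n-\sigma_nS$. Since $1-e^{\mp2\theta_n}=\pm4T_n(1\pm T_n)^{-2}$, the entries of $G_n$ are regular and $\|G_n\|\le C|\sigma_n/T_n|$. By \eqref{sig} and Lemma~\ref{reg}, $G_n\to0$, and the sequences $\|G_n'\|$ and $|\sigma_n|\,\|G_n\|$ are summable. We have
\[
(I+\sigma_nS+R_n)\Lambda_n(I+G_n)=(I+\sigma_nS+R_n)(I+G_n-\sigma_nS)\Lambda_n .
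\]
The product of the first two factors on the right differs from $I+G_{n+1}$ by a summable sequence. So the substitution $Z_n=(I+G_n)Y_n$ leads to a system to which the Levinson theorem applies. Hence \eqref{Z} has solutions with asymptotics \eqref{Lev}. Finally,
\[
v_n=(1,\ t_n/2)\,E_nZ_n=g_n\,(1+T_n,\ 1-T_n)\,Z_n .
\]
The factors $1\pm T_n$ and $\sinh\theta_n/T_n=\gamma_n+1$ have non-zero limits. After a normalization we obtain \eqref{Jost}.

\emph{Step 4: perturbations.} Use the same $h_n$, $t_n$ and $E_n$ for the coefficients $\tilde a_n,\tilde b_n$. Then $\varepsilon_n$ is replaced by $\varepsilon_n+\tilde\tau_n-\tau_n$, and $K(W_n)$ is replaced by $K(\tilde W_n)$. The latter replacement changes $E_n^{-1}M_nE_n$ by $O(|g_n|^2|\tilde W_n-W_n|)$. In view of \eqref{EE}, the matrix $R_n$ in \eqref{Z} therefore acquires additional terms of order
\[
\frac{|\tilde\tau_n-\tau_n|}{t_n}+\frac{t_n|\tilde W_n-W_n|}{|T_n|}.
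\]
They are summable by \eqref{W} and \eqref{l1}, and Step 3 is unchanged.
\end{proof}

\subsection{Orthogonal polynomials}

Let $a_n,b_n$ be non-oscillating, with $a_n\to\infty$ and $b_n\ge0$. Suppose that $\beta_n$ is bounded and that $k_n=a_n(a_{n-1}a_{n+1})^{-1/2}$ has a finite positive limit. Choose
\begin{equation}\label{hn}
h_n^2=n\,(a_{n-1}a_n)^{-1/2}.
\end{equation}
Then $\tau_n=(n(n+1)k_n)^{-1/2}$. So \eqref{gauge} holds, and $\gamma_n(z)$ is bounded by \eqref{gam1}.

\begin{corollary}\label{Pn}
Under these assumptions, let $z\in\mathbb C$ be such that $n^2(\gamma_n(z)-1)$ does not tend to zero. Then
\begin{equation}\label{Pas}
P_n(z)=\frac{(-1)^n}{(a_{n-1}a_n)^{1/4}\sqrt{\sinh\theta_n}}\Big((\kappa_++o(1))e^{\Theta_n}+(\kappa_-+o(1))e^{-\Theta_n}\Big),
\end{equation}
where $\Theta_n=\sum_{m=n_0}^{n-1}\theta_m$ and the constants $\kappa_\pm=\kappa_\pm(z)$ do not both vanish. If $z=0$ is such a point and
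\begin{equation}\label{sing}
\sum (a_{n-1}a_n)^{-1/2}|\gamma_n(0)-1|^{-1/2}<\infty,
\end{equation}
then \eqref{Pas} holds for all $z\in\mathbb C$ with $\theta_n=\theta_n(0)$.
\end{corollary}

\begin{proof}
The regular sequence $n^2|\gamma_n-1|$ has a limit in $[0,\infty]$, so \eqref{nd} holds. It remains to expand $P_n$ in the basis $f_n^\pm$. For the last assertion, apply Theorem~\ref{LG} at the point $0$ with $\tilde a_n=a_n$ and $\tilde b_n=b_n-z$.
\end{proof}

Let $a_n\asymp n^\sigma$, and let $|\gamma_n(0)-1|$ be of order $1$, $n^{-1}$ or $n^{-2}$. Then \eqref{sing} means that $\sigma>1$, $\sigma>3/2$ or $\sigma>2$, respectively. These are the three thresholds in the classification of \cite{Y2}.

\subsection{Growing solutions}

In the next lemma the steps $\tau_n>0$ are arbitrary.

\begin{lemma}\label{Ric}
Let $\xi_n\ge c>0$ for large $n$, and let $\xi'\in\ell^1$. Put
\begin{equation}\label{What}
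\widehat W_{n+1}=\frac{\tau_n\xi_n^2}{1+\tau_n\xi_n},\qquad \Pi_n=\prod_{m<n}(1+\tau_m\xi_m).
\end{equation}

$1^0$ If $|W_n|\le\widehat W_n$ for large $n$, then $v_n=O(\Pi_n)$ for all solutions of \eqref{sys}.

$2^0$ If $W_n\ge\widehat W_n$ for large $n$, then $v_n\ge c\,\Pi_n$ for some solution and large $n$.
\end{lemma}

\begin{proof}
Take $N$ large. Let $\hat v,\hat p$ solve \eqref{sys} with $\widehat W$ in place of $W$ and with $\hat v_N=\hat p_N=1$. In case $1^0$, induction shows that $|v_n|\le C\hat v_n$ and $|p_n|\le C\hat p_n$. In case $2^0$, the solution with $v_N=p_N=1$ satisfies $v_n\ge\hat v_n$ and $p_n\ge\hat p_n$. So it suffices to prove that $\hat v_n\asymp\Pi_n$.

The numbers $x_n=\hat p_n/\hat v_n$ are positive, and
\[
x_{n+1}=\widehat W_{n+1}+\frac{x_n}{1+\tau_nx_n},\qquad \xi_n=\widehat W_{n+1}+\frac{\xi_n}{1+\tau_n\xi_n}.
\]
For $e_n=x_n-\xi_n$ this gives
\[
e_{n+1}=\frac{e_n}{(1+\tau_nx_n)(1+\tau_n\xi_n)}-\xi_n',
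\]
whence
\[
\frac{\tau_n\xi_n|e_n|}{1+\tau_n\xi_n}\le|e_n|-|e_{n+1}|+|\xi_n'|.
\]
Summing over $n$ and using $\xi_n\ge c$, we find that $\sum\tau_n|e_n|(1+\tau_n\xi_n)^{-1}<\infty$. On the other hand,
\[
\frac{\hat v_{n+1}/\Pi_{n+1}}{\hat v_n/\Pi_n}=\frac{1+\tau_nx_n}{1+\tau_n\xi_n}=1+\frac{\tau_ne_n}{1+\tau_n\xi_n}.
\]
Thus $\hat v_n/\Pi_n$ has a finite positive limit.
\end{proof}

\section{Essential self-adjointness}

Unless stated otherwise, $z=0$ in this section.

\subsection{Arbitrary coefficients}

Given $h_n>0$, define $q_n,\tau_n$ by \eqref{q} and $\rho_n$ by \eqref{rho}. Put $\xi_n=(\rho_n-1)/\tau_n$. The right-hand side of \eqref{rho} equals $2+\tau_nW_{n+1}^+$, so that
\begin{equation}\label{xi}
W_{n+1}^+=\frac{\tau_n\xi_n^2}{1+\tau_n\xi_n}.
\end{equation}
The right-hand side of \eqref{xi} increases with $\xi_n\ge0$. We introduce the non-decreasing envelopes
\[
Q_n=1+\max_{1\le m\le n}q_m^-\quad(Q_0=1),\qquad \xi_n^*=\inf_{m\ge n}\min\{1,\xi_m\}.
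\]

\begin{theorem}\label{test}
Let $a_n>0$, $b_n\in\mathbb R$ and $h_n>0$ be arbitrary. Each of the following conditions implies that $J_0$ is essentially self-adjoint:

{\rm(A)} $\sum(a_nQ_n)^{-1/2}=\infty$;

{\rm(B)} $q_n\ge0$ for large $n$, and $\sum h_n^2\prod_{m<n}(1+\tau_m\xi_m^*)^2=\infty$.
\end{theorem}

\begin{proof}
Assume (B). Suppose first that $\xi_n^*=0$ for all $n$. Then $h\notin\ell^2$, and the solution with $v_N=p_N=1$ increases if $N$ is large. Otherwise, $\xi_n^*$ is monotone, bounded and eventually separated from zero, and we apply Lemma~\ref{Ric}, $2^0$, to this sequence. In both cases \eqref{Jac} has a solution outside $\ell^2$.

Assume (A), and put $l_n=a_n^{-1/2}$. By Carleman's theorem we may suppose that $l_n$ is bounded. Let $s_n=l_0+\dots+l_{n-1}$, so that $s_n\to\infty$. Define
\[
\chi_n=\min_{m\ge n}\big(Q_m^{-1/2}+s_m-s_n\big)=\min\{Q_n^{-1/2},\ \chi_{n+1}+l_n\}\in(0,1].
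\]
Since $Q_n$ is non-decreasing, $0\le\chi_n-\chi_{n+1}\le l_n$. Equality holds on the right whenever $\chi_n\ne Q_n^{-1/2}$, so the sum of $l_n$ over such $n$ is at most $1$. Hence (A) implies that $\sum l_n\chi_n=\infty$. Since $\sum l_n|\chi_n'|<\infty$, we also have
\begin{equation}\label{div}
\sum l_n\chi_{n+1}=\infty .
\end{equation}

Let $u\in\ell^2$ be a real solution of \eqref{Jac} for $n\ge1$. If $\zeta$ is real and finitely supported and $\zeta_0=0$, then summation by parts in \eqref{sys} gives
\[
\sum_{n\ge0}\tau_n^{-1}|(\zeta v)_n'|^2=-\sum_{n\ge1}q_n\zeta_n^2u_n^2-\sum_{n\ge0}a_nu_nu_{n+1}|\zeta_n'|^2 .
\]
Take $\zeta_n=\chi_n\min\{1,(R-s_n)^+\}$ for $n\ge1$. Then $-q_n\zeta_n^2\le1$ and $a_n|\zeta_n'|^2\le4$ for $n\ge1$, so the right-hand side is bounded uniformly in $R$. Letting $R\to\infty$, we obtain
\begin{equation}\label{en}
\sum\tau_n^{-1}|(\chi v)_n'|^2<\infty .
\end{equation}

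Suppose that there are two such solutions $u,\tilde u$ with $v_n\tilde v_{n+1}-v_{n+1}\tilde v_n=\tau_n$. For both $j=n$ and $j=n+1$,
\[
\chi_n\chi_{n+1}\tau_n=\chi_j\big(v_j(\chi\tilde v)_n'-\tilde v_j(\chi v)_n'\big).
\]
Choose the index $j$ for which $h_j$ is the larger; then $h_j\tau_n^{1/2}\ge l_n$. Multiplying by $h_j\tau_n^{-1/2}\chi_j^{-1}$, we find that
\[
l_n\chi_{n+1}\le|u_j|\,\tau_n^{-1/2}|(\chi\tilde v)_n'|+|\tilde u_j|\,\tau_n^{-1/2}|(\chi v)_n'| .
\]
The right-hand side is summable by \eqref{en} and the Cauchy--Schwarz inequality. This contradicts \eqref{div}.
\end{proof}

\subsection{Non-oscillating coefficients}

From now on $h_n$ is given by \eqref{dn}.

\begin{theorem}\label{main}
Let the pair $(a_n,b_n)$ be non-oscillating and satisfy \eqref{nc}. Then $J_0$ has deficiency indices $(1,1)$ if and only if either $L=\infty$ and \eqref{I} holds, or $L<\infty$ and \eqref{II} holds. In all other cases the coefficients $a_n,|b_n|$ satisfy condition {\rm(A)} or {\rm(B)} of Theorem~\ref{test} with the Ansatz \eqref{dn}.
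\end{theorem}

\begin{proof}
Recall that $b_n\ge0$. We begin with a consequence of Theorem~\ref{LG}. Suppose that
\begin{equation}\label{osc}
\sup\tau_n<\infty\qquad\text{and}\qquad W_n\le-c\tau_n\ \text{ for large }n .
\end{equation}
Then \eqref{gauge} and \eqref{nd} hold. Moreover, $-1/2<\gamma_n<1$ for large $n$, by \eqref{gam1}. Thus $\theta_n$ is purely imaginary and $|\sinh\theta_n|^2\asymp\tau_n|W_n|$. By \eqref{Jost}, all solutions of \eqref{Jac} satisfy
\begin{equation}\label{amp}
|u_n|^2\le Ch_n^2\,(\tau_n/|W_n|)^{1/2}.
\end{equation}

\emph{The case $L=\infty$.} Since $q_n$ is eventually monotone, $Q_n\asymp1+q_n^-$. If (A) fails, then $q_n\to-\infty$ by Lemma~\ref{reg}, $2^0$, and \eqref{I} holds. So if \eqref{I} fails, then (A) holds and $J_0$ is essentially self-adjoint.

Conversely, assume \eqref{I}. Again $q_n\to-\infty$. By Lemma~\ref{ans}, $\tau_n$ is bounded and $|W_n|/\tau_n\asymp d_n^2|q_n|\to\infty$. Hence \eqref{osc} holds. Estimate \eqref{amp} now reads $|u_n|^2\le C(a_n|q_n|)^{-1/2}$, so all solutions belong to $\ell^2$.

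\emph{The case $L<\infty$.} Recall that $\rho_n=1+\tau_n\xi_n$. The sequence $\xi_n$ is regular, so one of the following three possibilities occurs.

(i) $\xi_n\ge1$ for large $n$. Then $q_n>0$ and $\xi_n^*=1$ for large $n$. By Lemma~\ref{ans}, condition (B) holds and the series \eqref{II} diverges.

(ii) $\xi_n<1$ for large $n$, and $\xi_n\to1$. Then $\xi_n$ eventually increases. So $q_n>0$ and $\xi_n^*=\xi_n$ for large $n$. If the series \eqref{II} diverges, then (B) holds. If it converges, then all solutions belong to $\ell^2$, by \eqref{xi} and Lemma~\ref{Ric}, $1^0$.

(iii) $\lim\xi_n<1$. The series \eqref{II} converges by Lemma~\ref{ans}, and we have to show that all solutions belong to $\ell^2$. Suppose first that
\begin{equation}\label{small}
|W_{n+1}|\le\frac{\tau_n\kappa^2}{1+\kappa\tau_n}
\end{equation}
for some $\kappa\in(0,1)$ and all large $n$. Then it suffices to apply Lemma~\ref{Ric}, $1^0$, to the constant sequence $\kappa$, and to use the convergence of \eqref{Sk}.

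If $q_n\ge0$ for large $n$, then \eqref{small} follows from \eqref{xi}. So it remains to consider the case where $q_n<0$ and \eqref{small} fails for $\kappa=1/2$. Both sides of \eqref{small} are regular, so it fails for all large $n$. Using \eqref{W} and $b_n\ge0$, we get
\[
\frac{\tau_n}{4+2\tau_n}<-W_{n+1}\le\frac1{\tau_n}+\frac1{\tau_{n+1}} .
\]
This is impossible if $\tau_n\to\infty$. Hence $\tau_n$ is bounded, $\tau_{n+1}/\tau_n\to1$, and \eqref{osc} holds. By \eqref{amp}, $|u_n|^2\le Ch_n^2\le Cd_0a_n^{-1/2}$, which is summable.
\end{proof}

Conditions (A) and (B) are preserved when $b_n$ increases. We thus obtain the best possible test based on a non-oscillating lower bound for the diagonal.

\begin{corollary}\label{mono}
Let $(a_n,b_n)$ be non-oscillating, $b_n\ge0$, and let $J_0$ be essentially self-adjoint. Then the same is true for the coefficients $a_n,\tilde b_n$, where $\tilde b_n$ is an arbitrary real sequence with $\tilde b_n\ge b_n$ for large $n$.
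\end{corollary}

\subsection{Perturbations}

Two-sided irregular remainders are also allowed.

\begin{proposition}\label{pert}
Under the assumptions of Theorem~\ref{main}, suppose that $a_{n+1}/a_n$ and $b_n/a_n$ are bounded. Let $\tilde a_n>0$ and $\tilde b_n\in\mathbb R$ be arbitrary sequences with
\begin{equation}\label{l2}
\sum_n\frac{h_n^2\,\big(|\tilde a_n-a_n|+|\tilde b_n-b_n|\big)}{1+d_n|q_n|^{1/2}}<\infty .
\end{equation}
Then the two Jacobi operators have the same deficiency indices.
\end{proposition}

\begin{proof}
Now $d_{n+1}\asymp d_n$. By \eqref{tau}, we have $\tau_n\asymp t_n\asymp\mu_n$, $h_{n+1}\asymp h_n$ and $h_n^2t_n\asymp a_n^{-1}$. So \eqref{gauge} holds, $\gamma_n(z)$ is bounded, and $|\gamma_n(z)-1|\asymp|q_n-z|/a_n$.

If $L=\infty$, choose a real $z\ne\lim q_n$. If $L<\infty$ and $d_n^2q_n$ does not tend to zero, choose $z=0$. In both cases $|q_n-z|\ge c(d_n^{-2}+|q_n|)$. This gives \eqref{nd} and shows that \eqref{l2} implies \eqref{l1}. By Theorem~\ref{LG}, the two equations have bases of solutions with the same asymptotics, and the assertion follows.

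Finally, let $L<\infty$, $d_n^2q_n\to0$ and $z=0$. Then $W_n=o(\tau_n)$. Condition \eqref{l2} implies that $\tilde\tau_n/\tau_n\to1$ and $r=\tilde W-W\in\ell^1$. For a solution of the perturbed system \eqref{sys}, put $\nu_n=|v_n|+4|p_n|$. For large $n$,
\[
\nu_{n+1}\le(1+4|\tilde W_{n+1}|)(1+\tilde\tau_n/4)\,\nu_n\le(1+4|r_{n+1}|)(1+\tau_n/2)\,\nu_n .
\]
Since \eqref{Sk} converges for $\kappa=1/2$, all solutions of the perturbed equation belong to $\ell^2$. The same argument with $r=0$ applies to the unperturbed equation.
\end{proof}

In the critical case with $a_n\asymp n^\sigma$, condition \eqref{l2} admits remainders $O(n^{\sigma-2-\varepsilon})$, $\varepsilon>0$. If $|q_n|\asymp n^{\sigma-1}$, it admits the remainders $O(n^{\sigma-2})$ of \cite{Y2}.

\subsection{Periodic modulations}

Let $N\ge2$. Suppose that the $2N$ sequences $k\mapsto a_{kN+r}$ and $k\mapsto b_{kN+r}$, $0\le r<N$, form a non-oscillating family. Denote by $\Delta(i,j)$ the determinant of the block of the Jacobi matrix with indices $i,\dots,j$, and put $\Delta(i,i-1)=1$. Fix $r$ and write $n=kN+r$. The sequence $\Delta_k=\Delta(n+1,n+N-1)$ is either eventually non-zero or eventually zero.

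In the first case, let $J^{(r)}_0$ be a Jacobi operator whose coefficients for large $k$ are
\begin{align*}
a^{(r)}_k&=\frac{a_n\cdots a_{n+N-1}}{|\Delta_k|},\\
b^{(r)}_k&=b_n-a_n^2\frac{\Delta(n+2,n+N-1)}{\Delta_k}-a_{n-1}^2\frac{\Delta(n-N+1,n-2)}{\Delta_{k-1}} .
\end{align*}
This pair is non-oscillating. So the deficiency indices of $J_0^{(r)}$ are given by Carleman's theorem or by Theorem~\ref{main}. In the second case, put
\[
m_k^{(r)}=\frac{a_n\,\Delta(n+2,n+N-1)}{a_{n+1}\cdots a_{n+N-1}} .
\]
These numbers are non-zero for $k\ge k_0$, because $\Delta(i,j)$ and $\Delta(i+1,j)$ cannot both vanish.

\begin{theorem}\label{per}
The operator $J_0$ has deficiency indices $(1,1)$ if and only if the following holds for every $r$. In the first case, $J_0^{(r)}$ has deficiency indices $(1,1)$. In the second case, $\sum_k(m^{(r)}_{k_0}\cdots m^{(r)}_k)^2<\infty$.
\end{theorem}

\begin{proof}
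We have to decide, for each $r$, whether $U_k=u_{kN+r}$ is square summable for all solutions $u$ of \eqref{Jac} with $z=0$.

In the first case, the equations with indices $n+1,\dots,n+N-1$ determine $u_{n+1},\dots,u_{n+N-1}$ from $U_k$ and $U_{k+1}$, by Cramer's rule. Substitute the result into the equation with index $n$. We obtain the Jacobi equation for $U_k$ with diagonal coefficients $b_k^{(r)}$ and off-diagonal coefficients $\pm a_k^{(r)}$. Every solution of this equation for large $k$ arises from some $u$. The signs are removed by multiplying $U_k$ by suitable factors $\pm1$.

In the second case we use the identity
\[
(-1)^{N-1}a_{n+1}\cdots a_{n+N-1}\,u_{n+N}=\Delta_ku_{n+1}+a_n\Delta(n+2,n+N-1)\,u_n,
\]
which follows from \eqref{Jac} by induction on $N$. It shows that $|U_{k+1}|=|m_k^{(r)}U_k|$ for $k\ge k_0$. The value $U_{k_0}$ is arbitrary.
\end{proof}

\section{Discussion}

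\subsection{Examples}

In the first two examples, the expansions of $q_n$ follow from the Euler--Maclaurin formula for $d_n$ and from Taylor's formula.

\begin{example}
Let $a_n=n^p$ with $p>2$, and let
\[
|b_n|=a_{n-1}+a_n+n^{p-2}\Big(\kappa-\frac s{\log n}\Big).
\]
Then $L<\infty$, $h_n^2\asymp n^{1-p}$, and
\[
q_n=n^{p-2}\Big(\kappa+\frac{(p-1)^2}4-\frac s{\log n}+O(n^{-1})\Big).
\]
Thus $n\log\rho_n\to\big((\kappa+(p-1)^2/4)^+\big)^{1/2}$. For $\kappa=(3-2p)/4$, the terms of \eqref{II} are of order $n^{-1}(\log n)^{-2s/(p-2)}$. So the moment problem is indeterminate if and only if
\[
\kappa<\frac{3-2p}4,\qquad\text{or}\qquad \kappa=\frac{3-2p}4\ \text{ and }\ s>\frac{p-2}2 .
\]
Logarithmic thresholds of this kind for Sturm--Liouville operators are studied in \cite{AGS}.
\end{example}

\begin{example}
Let $a_n=n^2(\log n)^s$ and $|b_n|=a_{n-1}+a_n-\kappa(\log n)^s$. Then
\[
q_n=\Big(\frac14-\kappa\Big)(\log n)^s+\frac s2(\log n)^{s-1}+O\big(1+(\log n)^{s-2}\big).
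\]
We use \eqref{I} for $s\le2$. For $s>2$ we use \eqref{II}; note that $\log\rho_n\ge cn^{-1}(\log n)^{-1/2}$ if $\kappa\le1/4$. The moment problem is indeterminate if and only if $\kappa>1/4$ and $s>1$.
\end{example}

\begin{example}
Let $a_n=x^n$ with $x>1$, and let $|b_n|=x^n(1+x^{-1}-\kappa/n)$. Then $h_n^2$ is proportional to $x^{-n}$, and
\[
\rho_{n-1}+\rho_{n-1}^{-1}=x^{1/2}+x^{-1/2}-\kappa x^{1/2}n^{-1}
\]
for large $n$. The terms of \eqref{II} are of order $n^{-2\kappa x/(x-1)}$. So the moment problem is indeterminate if and only if $\kappa>(x-1)/(2x)$.

Here $|\beta_\infty|>1$ does not depend on $\kappa$. The self-adjointness criterion stated in the first arXiv version of \cite{Y1} involves only $a_n$ and $\beta_\infty$. In such borderline cases it has to be read with the exact phase $\sum_{m<n}\operatorname{arccosh}|\beta_m|$, as in the asymptotic formulas of that paper.
\end{example}

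\subsection{Scope of the results}

The hypothesis of non-oscillation cannot be dropped from Theorem~\ref{main}. Let $b_n=0$ and $a_n=n^p(1+c_jn^{-1})$ for large $n$, where $p>2$ and $j=1,2$ according to the parity of $n$. Then $q_n<0$, so \eqref{II} holds. However, $J_0$ is essentially self-adjoint if $|c_1-c_2|\ge p-1$; see \cite{KM,Y1}. This example falls under Theorem~\ref{per} instead.

The bounded variation classes of \cite{Y1,ST} contain sequences that oscillate slowly, and we do not claim to include all of them. On their common domain, \eqref{I} agrees with the series in \cite[Theorem~B]{ST}.

Corollary~\ref{Pn} excludes the case $n^2(\gamma_n(z)-1)\to0$. There one may apply Theorem~\ref{LG} with $n$ replaced in \eqref{hn} by a finer scale such as $n\log n$. We do not claim that this procedure terminates for every non-oscillating pair. Theorems~\ref{main} and \ref{per} have no such exception.

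\end{document}
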